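\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Nb}{Nb}
\DeclareMathOperator{\Sh}{Sh}

\title[Matchings with restricted monomers]{Counting matchings with restricted monomers in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the monomer-dimer model with restricted monomers, one counts the matchings of a graph that cover every vertex outside a given set of red vertices. On planar graphs, this count is a Pfaffian if the red vertices lie on one face, and it is \#P-hard if all vertices are red. We determine its complexity on every class of graphs with red vertices that is closed under minors. There are exactly two obstructions: the shallow vortex grids, and the square grids whose second row is red. If the class contains either family, then the problem is \#P-complete. Otherwise, the partition function can be computed in polynomial time for arbitrary rational weights. The case without red vertices is the dichotomy of Thilikos and Wiederrecht for perfect matchings.
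\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A monomer-dimer configuration on a graph is a matching; its edges are the dimers and the uncovered vertices are the monomers. When monomers are forbidden, the configurations of a planar graph are counted by a Pfaffian, as was discovered by Kasteleyn~\cite{Kas61,Kas63} and, for the square lattice, by Temperley and Fisher~\cite{TF61}. Valiant~\cite{Val79} proved that the same problem is \#P-complete on general graphs. When monomers are allowed everywhere, Jerrum~\cite{Jer87} proved that it is \#P-complete even on planar graphs. The complexity therefore depends both on the graph and on where the monomers may sit.

Monomers on the boundary are known to be harmless. Their correlations on the square lattice were computed by Priezzhev and Ruelle~\cite{PR08}, and Giuliani, Jauslin and Lieb~\cite{GJL16} gave a Pfaffian formula for the partition function of any plane graph with monomers on its outer face. Curticapean~\cite{Cur16} treated monomers on $s$ faces in time $O(2^sn^3)$. He also showed that counting planar matchings with a prescribed number of monomers in arbitrary positions is \#W[1]-hard in that number.

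For perfect matchings, the limits of the Pfaffian method are well understood. It extends to graphs of bounded genus~\cite{GL99,Tes00}, and to graphs that exclude $K_5$ or any other single-crossing minor~\cite{STW16,Cur14}. Curticapean and Xia~\cite{CX22} proved hardness on $K_8$-minor-free graphs. Finally, Thilikos and Wiederrecht~\cite{TW24} classified all minor-closed classes: the hard ones are those containing every \emph{shallow vortex grid}.

To ask the same question in the presence of monomers, we colour red the vertices at which they are allowed, and let minors inherit the colour. The structure of such \emph{annotated graphs} has received much attention recently; see~\cite{PTW25,GPW26,DHM26}. Covering the red vertices by few faces is related to excluding a rooted $K_{2,t}$ minor~\cite{BM02,FKSY25}. To our knowledge, however, the dividing line between the boundary formula and Jerrum's theorem has not been located, even for planar graphs. Here we locate it for all minor-closed classes of annotated graphs. Moving the monomers from the first row of a grid to the second already makes the problem hard, and this is the only obstruction that monomers add.

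In Section~\ref{sec:ghosts}, we define the model and explain how a few vertices of unrestricted degree can be absorbed into a dimer model. Our results are stated in Section~\ref{sec:summary}, and the hardness result is proved in Section~\ref{sec:hard}. Sections~\ref{sec:frames} and~\ref{sec:structure} establish a structure theorem, which is turned into an algorithm in Section~\ref{sec:main}. Two combinatorial lemmas needed on the way are proved in Section~\ref{sec:lemmas}.

\section{From monomers to ghost vertices}
\label{sec:ghosts}

An \emph{annotated graph} is a finite simple graph $G$ in which some vertices are \emph{red}. Give each edge $e$ a rational weight $w_e$ and each vertex $v$ a rational weight $z_v$, with $z_v=0$ unless $v$ is red. The partition function is
\begin{equation}
\cZ(G)=\sum_{M}\ \prod_{e\in M}w_e\prod_{v\text{ not covered by }M}z_v,
\end{equation}
where the sum is over all matchings of $G$. In the \emph{unweighted} problem, all edges and all red vertices have weight $1$.

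A \emph{red minor} of $G$ is obtained by deleting vertices and edges, removing the colour from vertices, and contracting edges. The vertex created by a contraction is red if either end was red. A class of annotated graphs is \emph{minor-closed} if it is closed under taking red minors.

Surfaces are closed and connected, and \emph{genus} always means Euler genus. Embedded graphs may have parallel edges, and loops created by contractions are deleted. A $3$-cycle of an embedded graph is an \emph{empty triangle} if it bounds an open disc disjoint from the graph. We use the following standard facts about a surface of genus $g$; see~\cite{MT01}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Cutting along a non-separating simple closed curve and capping with discs gives a surface of smaller genus.
\item\label{S2} A simple graph on the surface is $(g+7)$-colourable. If it is bipartite and has $v$ vertices, then it has at most $2(v+g)$ edges.
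\item\label{S3} A graph on the surface has at most $g$ non-planar blocks.
\end{enumerate}

\begin{thm}[Galluccio--Loebl~\cite{GL99}, Tesler~\cite{Tes00}]
\label{thm:genus}
For fixed $g$, the weighted sum of the perfect matchings of a graph with rational edge weights, embedded in a surface of genus at most $g$, can be computed in polynomial time.
\end{thm}

A \emph{network} is a graph with a variable $x_e\in\{0,1\}$ on each edge and a function $f_v$ of the incident variables at each vertex. Its \emph{value} is $\sum_x\prod_vf_v$. We allow three kinds of vertices:
\begin{enumerate}[label=(\roman*)]
\item $f_v$ is the indicator that exactly one variable is $1$, or the indicator that none is;
\item $v$ has degree at most $3$, and $f_v$ takes rational values and vanishes on all inputs of odd weight or on all inputs of even weight;
\item $f_v$ is identically $1$.
\end{enumerate}
Vertices of the last kind are called \emph{ghosts}. Allowing a monomer at a vertex amounts to joining that vertex to a ghost.

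\begin{prop}
\label{prop:network}
For fixed $g$ and $h$, the value of a network with at most $h$ ghosts, embedded in a surface of genus at most $g$, can be computed in polynomial time.
\end{prop}

\begin{proof}
A matchgate is a weighted plane graph with dangling edges on its outer face. It realizes the function that sends a set of dangling edges to the total weight of its completions to a perfect matching. The functions in (i) are realized by a single vertex, and by a vertex with a pendant neighbour. Those in (ii) are realized by matchgates of bounded size~\cite[Propositions 6.1 and 6.2]{Val08}, whose weights are explicit rational functions of the values of $f_v$.

At a ghost, write $1$ as the sum of the indicators of even and of odd weight. Either indicator is computed by a path of vertices of kind (ii), each of which reads one variable and passes on the parity so far. Substituting matchgates, we obtain $2^h$ or fewer weighted graphs on the same surface, and Theorem~\ref{thm:genus} applies to each.
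\end{proof}

Absorbing free boundary vertices in a planar parity gadget is a known device; see~\cite{Cur16}, and the row of triangles in~\cite[Proposition 2.2]{AC21}.

\section{Summary of results}
\label{sec:summary}

For $k\geq2$, let $\sB_k$ be the $k\times k$ grid in which exactly the vertices of the second row are red. The \emph{shallow vortex grid} $\sS_k$ of~\cite{TW24} is the Cartesian product of a cycle $u_1\cdots u_{4k}$ and a path $v_1\cdots v_k$, together with the edges
\[
(u_{4i-3},v_1)(u_{4i-1},v_1)\quad\text{and}\quad(u_{4i-2},v_1)(u_{4i},v_1),\qquad 1\leq i\leq k.
\]
It has no red vertices. Both sequences increase in the red minor order. We begin with the new obstruction.

\begin{thm}
\label{thm:hard}
The unweighted problem is \#P-complete, under Turing reductions, on the class of red minors of the graphs $\sB_k$.
\end{thm}

Our main result is the following classification.

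\begin{thm}
\label{thm:main}
Let $\mathcal C$ be a minor-closed class of annotated graphs.
\begin{itemize}
\item If $\mathcal C$ contains every $\sS_k$ or contains every $\sB_k$, then the unweighted problem is \#P-complete on $\mathcal C$.
\item Otherwise, $\cZ(G)$ can be computed in polynomial time for $G\in\mathcal C$ and arbitrary rational weights.
\end{itemize}
\end{thm}

Neither family can be dropped, since $\sB_k$ is planar and $\sS_k$ is uncoloured. As an example, $K_7$ is a minor of $\sS_{18}$~\cite{TW24}, and for $t\geq3$ the graph $K_{2,t}$ with its $t$ vertices of degree two coloured red is a red minor of $\sB_t$. Hence the problem is polynomial on $K_7$-minor-free graphs without this red minor. The exponent of our algorithm depends on the class. This is unavoidable unless $\mathrm{FPT}=\#\mathrm{W}[1]$, even without red vertices~\cite{CX15}.

The algorithm rests on a structure theorem, which needs some terminology. Let $\theta$ be a positive integer and let $X\subseteq V(G)$ have size $3\theta$. A subgraph is \emph{light} if it contains at most $2\theta$ vertices of $X$, and \emph{heavy} otherwise. We call $X$ \emph{linked} if $G-S$ has a heavy component whenever $|S|<\theta$. This component is then unique, and it shrinks as $S$ grows.

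Given disjoint sets $A,N\subseteq V(G)$, we call the vertices of $N$ \emph{nodes} and the components of $G-A-N$ \emph{pieces}. A piece is \emph{red} if it contains a red vertex. We write $\partial C$ for the set of nodes adjacent to a piece $C$. A \emph{frame} $(A,H)$ consists of $A$ and an embedded graph $H$ with vertex set $N$ such that:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} every piece is light;
\item\label{F2} nodes adjacent in $G$ are adjacent in $H$, and each $\partial C$ is a clique of $H$;
\item\label{F3} $|\partial C|\leq3$ for each piece, and if $|\partial C|=3$, then $\partial C$ is the vertex set of an empty triangle.
\end{enumerate}
A \emph{ghost frame} $(A,T)$ consists of $A$ and an embedded graph $T$ whose vertices are the nodes and a set $\Gamma$ of new vertices, called ghosts. We require \ref{F1}--\ref{F3} with $T$ in place of $H$, and also:
\begin{enumerate}[label=(G\arabic*)]
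\item\label{G1} $|\partial C|\leq2$ for every red piece $C$;
\item\label{G2} every node that is red, or is adjacent to a red piece, is adjacent to a ghost;
\item\label{G3} if $\partial C=\{a,b\}$ for a red piece $C$, then $a$, $b$ and some ghost are the vertices of an empty triangle.
\end{enumerate}

\begin{thm}
\label{thm:structure}
For every $k$ there are integers $c$ and $\theta>c+3$ with the following property. Suppose that $G$ has neither $\sS_k$ nor $\sB_k$ as a red minor, and that $X$ is a linked set of size $3\theta$. Then one can find in polynomial time a ghost frame in which $|A|$, $|\Gamma|$ and the genus are at most $c$.
\end{thm}

The proof starts from the structure theorem of~\cite{TW24}, which yields a frame but says nothing about the red vertices. We first unfold the red pieces into the surface as far as possible. We then pack as many independent red sites as we can. A large packing produces $\sB_k$, while a small maximal one produces a bounded set of nodes that can serve as ghosts.

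\section{Proof of Theorem~\ref{thm:hard}}
\label{sec:hard}

We use the signed crossing gadget of Cai and Gorenstein~\cite{CG14}. It is the ladder with edges $15,54,26,63,12,43$ of weight $1$ and the edge $56$ of weight $-1$, with dangling edges at its corners $1,2,3,4$. Listing perfect matchings shows that it takes the value $1$ on $\emptyset$, $\{1,3\}$ and $\{2,4\}$, the value $-1$ on $\{1,2,3,4\}$, and the value $0$ on all other sets. Putting it in place of a crossing therefore multiplies the weight of a matching by $-1$ if both crossing edges are used, and otherwise changes nothing. As in~\cite{CX22}, we move edges to the boundary in such a way that the unwanted signs occur in pairs.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in \#P is clear. We reduce from counting the perfect matchings of a $3$-regular graph $F$, which is \#P-complete~\cite{DL92}.

For each vertex $v$ of $F$, draw a separate plane copy of $K_4$ in the open lower half-plane. Label the three edges at one of its vertices by the pairs $(v,e)$ with $e\ni v$, and call them \emph{spokes}. A perfect matching of $K_4$ is determined by the one spoke it uses. Let $x_{v,e}$ be the indicator that the spoke $(v,e)$ is used.

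For each edge $e=uv$ of $F$, reserve six consecutive points $a,r,b,a',r',b'$ on the horizontal axis. Pull a thin finger out of the spoke $(u,e)$ so that its two strands reach the axis at $a$ and $b$, and join them above the axis. Make $a$ and $b$ vertices. This subdivides the spoke twice, so both strands are used if $x_{u,e}=1$, and only the edge $ab$ is used otherwise. Do the same with the spoke $(v,e)$ at $a'$ and $b'$. Finally, make $r$ and $r'$ red vertices, and join them by an edge $m_e$ just below the axis. This edge crosses the strands ending at $b$ and at $a'$, and nothing else. It may be used or not, independently of all other edges.

Replace every crossing by the gadget, and call the result $G$. A finger crosses whatever lies in its way with both strands, so the only signs that survive come from the edges $m_e$. Summing over the states of these edges gives
\begin{equation}
\cZ(G)=\sum_x\ \prod_{e=uv\in E(F)}\bigl(1+(-1)^{x_{u,e}+x_{v,e}}\bigr),
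\end{equation}
where $x$ selects one spoke for each vertex of $F$. The right side is $2^{|E(F)|}$ times the number of perfect matchings of $F$.

Next, replace every edge of weight $-1$ by $t$ parallel paths of length three, obtaining an unweighted graph $G_t$. These paths act as one edge of weight $t$. Thus $\cZ(G_t)$ is a polynomial in $t$, of degree at most the number of crossings, and interpolation recovers its value $\cZ(G)$ at $t=-1$.

It remains to see that $G_t$ is a red minor of some $\sB_k$. Without the edges $ab$ and $a'b'$, it is drawn without crossings in the closed lower half-plane. Thickening this drawing and overlaying a fine grid exhibits it as a minor of a grid, where the branch sets of the vertices on the axis meet the top row in their given order. Regard that grid as rows $2,\dots,k$ of $\sB_k$. Disjoint segments of the first row supply the missing edges. The branch sets of the vertices $r$ and $r'$ are red, and we remove the colour from all others.
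\end{proof}

\section{Clean frames}
\label{sec:frames}

In this section, and in Sections~\ref{sec:structure} and~\ref{sec:lemmas}, we assume the hypotheses of Theorem~\ref{thm:structure}. A quantity is \emph{bounded} if it is at most a function of $k$ that does not involve $\theta$. We will only refer to the heavy component of $G-S$ for sets $S$ of bounded size. The integer $\theta$ is chosen last, larger than all these bounds.

We need three known results.

\begin{thm}[Thilikos--Wiederrecht~\cite{TW24}]
\label{thm:TW}
For every $k$ there are $\alpha$ and $g$ such that every graph without an $\sS_k$ minor has a tree decomposition in which each torso has genus at most $g$ after deleting at most $\alpha$ vertices. It can be found in polynomial time.
\end{thm}

Here the torso of a bag is the graph it induces, with its intersection with each neighbouring bag made into a clique. For fixed $k$, the deleted vertices and the embedding can be found in polynomial time by exhaustive search and~\cite{Moh99}.

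\begin{lem}[Wood--Linusson~\cite{WL10}]
\label{lem:K3}
Let $a,b,c$ be distinct vertices of a graph $J$. Either $J$ has a $K_3$ minor with $a,b,c$ in different branch sets, or there is a vertex $v$ such that each component of $J-v$ contains at most one of $a,b,c$.
\end{lem}

\begin{thm}[Two paths theorem~\cite{Sey80,Shi80,Tho80}]
\label{thm:twopaths}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph $J$ that has no two disjoint paths joining $s_1$ to $t_1$ and $s_2$ to $t_2$. Then one can find in polynomial time a plane graph $W$ on a subset of $V(J)$, containing $J[V(W)]$, with outer cycle $s_1s_2t_1t_2$ and triangular inner faces, such that the neighbours of each component of $J-V(W)$ lie on one inner face.
\end{thm}

The following operation will be used twice.

\begin{rem}[Capping a triangle]
\label{rem:cap}
\normalfont
Suppose that an embedded graph, possibly with ghosts, satisfies \ref{F1} and \ref{F2}, and that a $3$-cycle $\Delta$ of it separates the surface. By \ref{F2}, the nodes in the heavy component of $G-A-V(\Delta)$ all lie on one side of $\Delta$. Delete everything strictly on the other side, and replace that side by a disc. The deleted nodes become parts of new pieces, which are light and satisfy $\partial C\subseteq V(\Delta)$. Thus \ref{F1} and \ref{F2} are preserved, the genus does not increase, and $\Delta$ becomes empty. Every edge and every empty triangle having a surviving vertex outside $\Delta$ survives.
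\end{rem}

\begin{lem}
\label{lem:frame}
A frame of genus $g'\leq g$ with $|A|+3g'\leq\alpha+3g$ can be found in polynomial time.
\end{lem}

\begin{proof}
In any tree decomposition, some bag leaves at most half of $X$ in each component when it is deleted. Take such a bag in Theorem~\ref{thm:TW}. Let $A$ be the set deleted from its torso, and let $H$ be the rest of the torso. Then $H$ is simple, and \ref{F1} and \ref{F2} hold.

Suppose that some $3$-cycle of $H$ is not empty. If it does not separate the surface, move its vertices to $A$ and apply \ref{S1}. If it does, cap it. Each step lowers the number of nodes or the genus, and does not increase $|A|+3g'$. Eventually every $3$-cycle is empty.

If $H$ now contained $K_4$, its four triangles would bound closed discs covering the surface, and so $|N|=4$. But then $G-A-N$ would have a heavy component, contrary to \ref{F1}. Hence \ref{F3} holds.
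\end{proof}

Let $(A,H)$ be a frame, and let $A$ and $S\subseteq N$ have bounded size. The heavy component of $G-A-S$ contains a node by \ref{F1}. By \ref{F2}, all its nodes lie in one component of $H-S$, whose vertex set we denote by $K(S)$. Then
\begin{equation}
\label{eq:mono}
\emptyset\neq K(S')\subseteq K(S)\qquad\text{whenever }S\subseteq S'.
\end{equation}
For $D\subseteq N$, let $\Nb(D)$ be the set of its neighbours in $H$ outside $D$. A \emph{pocket} is the vertex set of a component of $H-S$ other than $K(S)$, where $|S|\leq2$.

\begin{lem}
\label{lem:pocket}
Distinct maximal pockets are disjoint and non-adjacent.
\end{lem}

\begin{proof}
Suppose that pockets $D$ and $D'$ meet or are adjacent, and that neither contains the other. Since both are connected, $D$ meets $\Nb(D')$ and $D'$ meets $\Nb(D)$. Hence $|\Nb(D\cup D')|\leq2$. The set $K(\Nb(D)\cup\Nb(D'))$ avoids $D\cup D'$ and is contained in $K(\Nb(D\cup D'))$. So $D\cup D'$ is a pocket.
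\end{proof}

If a set $\Omega$ of three nodes equals $\partial C$ for some piece, then its \emph{cell} consists of $\Omega$, all pieces $C$ with $\partial C=\Omega$, and the edges joining these pieces to $\Omega$. The cell is \emph{red} if one of these pieces is red. A frame is \emph{clean} if:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} the ends of each edge of $H$ are adjacent in $G$ or lie in a common $\partial C$;
\item\label{C2} each cell has a $K_3$ minor with its three nodes in different branch sets;
\item\label{C3} for each labelling $a,b,c$ of the nodes of a red cell, the cell contains two disjoint paths, one from $a$ to $b$ and one from a red vertex to $c$;
\item\label{C4} $H$ has no pockets;
\item\label{C5} every face of $H$ is a disc bounded by a cycle.
\end{enumerate}

\begin{lem}
\label{lem:clean}
A clean frame of genus at most $g$ with $|A|\leq\alpha+3g$ can be found in polynomial time.
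\end{lem}

\begin{proof}
Start with Lemma~\ref{lem:frame}. If a cell violates \ref{C2}, take the vertex $v$ given by Lemma~\ref{lem:K3}. It is not a node, because each piece of the cell is adjacent to all three nodes. Make $v$ a node, draw it in the empty triangle, and join it to the three corners. Each piece of the old cell, or part of one, is now adjacent to at most one corner, so we still have a frame.

If a red cell violates \ref{C3} for $a,b,c$, add to it a vertex $\rho$ adjacent to the red vertices in its pieces. Apply Theorem~\ref{thm:twopaths} with $(s_1,s_2,t_1,t_2)=(a,\rho,b,c)$. Draw $W-\rho$ in the empty triangle, and make its vertices nodes. This again gives a frame. It has a new node, since a red piece of the cell is adjacent to all four of $a,\rho,b,c$.

Both steps increase $|N|$, so repeating them achieves \ref{C2} and \ref{C3}. Deleting superfluous edges then gives \ref{C1}.

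Now remove all maximal pockets from $N$. By \ref{C1} and Lemma~\ref{lem:pocket}, each maximal pocket $D$ forms, with the pieces adjacent to it, a single new piece $C$. It is light and $\partial C=\Nb(D)$. In $H$, contract $D$ into a neighbour, or delete it if it has none. The surviving cells and their triangles are unchanged, so we have a frame satisfying \ref{C1}--\ref{C3}. A pocket of the new graph, together with the removed pockets adjacent to it, would be a pocket of the old graph. Hence \ref{C4} holds, and in particular $H$ is $3$-connected.

Capping the facial walks with discs makes the embedding cellular, without raising the genus or destroying empty triangles. Suppose that a facial walk visits a node $y$ twice. Then some simple closed curve runs through this face, meets $H$ only at $y$, and has edges of $H$ on both sides at $y$. Since $H-y$ is connected, the curve does not separate the surface. Move $y$ to $A$, apply \ref{S1}, and start again with the resulting frame. This happens at most $g$ times and does not increase $|A|+3g'$. When it no longer happens, \ref{C5} holds.
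\end{proof}

Call a node \emph{marked} if it is red or lies in $\partial C$ for a red piece with $|\partial C|\leq2$.

\begin{lem}
\label{lem:minor}
For a clean frame, the following are red minors of $G$, up to parallel edges.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph $H$, with any set of pairwise non-adjacent marked nodes coloured red.
\item The graph obtained from $H$ by choosing some cells, deleting the edges among the three nodes of each, and attaching the cells themselves.
\end{enumerate}
\end{lem}

\begin{proof}
Contract each cell onto its nodes using \ref{C2}, and contract each piece with $|\partial C|\in\{1,2\}$ into a node of $\partial C$. By \ref{C1}, this produces all edges of $H$. For (a), each such set $\partial C$ contains at most one of the chosen nodes, and we contract $C$ into that node if there is one. For (b), leave the chosen cells uncontracted.
\end{proof}

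\section{Proof of Theorem~\ref{thm:structure}}
\label{sec:structure}

Fix a clean frame $(A,H)$ as in Lemma~\ref{lem:clean}. A set $Z\subseteq N$ of bounded size is \emph{free} if it meets $K(S)$ whenever $|S|<|Z|$. By \eqref{eq:mono}, subsets of free sets are free. We state two lemmas, whose proofs are in Section~\ref{sec:lemmas}.

\begin{lem}
\label{lem:shadow}
For every free set $Z$, one can find in polynomial time a set $L\subseteq N$ with $|L|\leq3(|Z|+2)^3$ such that each $Y\subseteq N$ satisfies at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z\cup\Omega$ is free for some three-element set $\Omega\subseteq Y\setminus Z$;
\item $Y\cap K(L\cup S_0)=\emptyset$ for some $S_0\subseteq N$ with $|S_0|\leq2$.
\end{enumerate}
\end{lem}

A \emph{site} is a marked node or a red cell. The \emph{ports} of a marked node are its neighbours in $H$, and the ports of a red cell are its three nodes. The \emph{territory} of a marked node $y$ is the set of all nodes on the faces incident with $y$. A \emph{packing} is a set of sites, with a triple of ports chosen for each, such that:
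\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} the triples are disjoint and their union is free;
\item\label{P2} no two of the marked nodes in the packing lie on a common face, and no node lies in more than three of their territories.
\end{enumerate}
By \ref{P2}, we can join every marked node of the packing to all other nodes of its territory by edges drawn inside the faces, without crossings. We write $H^*$ for $H$ with these edges added.

\begin{lem}
\label{lem:packing}
There is a bounded number $m$ such that no packing has $m$ sites.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The proof has three steps.

\smallskip
\noindent\textbf{Step (i): Choosing the ghosts.}
Add sites greedily until the packing cannot be extended. It has fewer than $m$ sites. Let $Z$ be the union of its triples, and let $L$ be given by Lemma~\ref{lem:shadow}. Let $A_1$ consist of $L$, the marked nodes in the packing, and the nodes lying in three of their territories. If there are $q$ nodes of the last kind, then \ref{S2}, applied to a bipartite subgraph of $H^*$, gives $3q\leq2(m+q+g)$. Thus $|A_1|$ is bounded.

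We claim that every site is either a marked node whose territory meets $A_1$, or satisfies
\begin{equation}
\label{eq:blocked}
\text{no port lies in $K(A_1\cup S_0)$, for some $S_0$ with $|S_0|\leq2$.}
\end{equation}
Indeed, consider a site not of the first kind, with set of ports $Y$. If it is in the packing, then it is a cell and $Y\subseteq Z$. If it is not, then adding it would preserve \ref{P2}. In either case, alternative (a) of Lemma~\ref{lem:shadow} fails, and (b) gives \eqref{eq:blocked}.

Now consider the frame $(A\cup A_1,H-A_1)$, which still satisfies \ref{C1}. By \eqref{eq:blocked}, each red cell has a node in $A_1$ or in a pocket of $H-A_1$, since its three nodes cannot all lie in $S_0$.

Suppose that a marked node $y\notin A_1$ satisfies \eqref{eq:blocked}. The connected set $K(A_1\cup S_0)$ contains a node other than $y$, by \eqref{eq:mono}, and contains no neighbour of $y$. So it avoids $y$, and it does not change if we remove $y$ from $S_0$. Therefore $y$ lies in a pocket of $H-A_1$. It follows that every marked node outside $A_1$ and outside these pockets shares a face with a vertex of $A_1$.

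\smallskip
\noindent\textbf{Step (ii): Obtaining \ref{G1} and \ref{G2}.}
Add $A_1$ to $A$, but keep its vertices in the drawing, now as ghosts. In each face of $H$ that meets $A_1$, choose one ghost and join it to all nodes of that face.

Let $D$ be a maximal pocket of $H-A_1$. By \ref{C4}, it has a neighbour in $A_1$. Contract $D$ to a vertex, and keep only one edge to each of its at most two neighbouring nodes and one edge to a ghost. Then replace this vertex by a clique on these at most three neighbours, drawn along the three or fewer edges. As in Lemma~\ref{lem:clean}, $D$ and its adjacent pieces form a new light piece. By Lemma~\ref{lem:pocket}, we can do this for all maximal pockets. Call the resulting embedded graph $T$.

Empty triangles avoiding $A_1$ and the pockets are untouched, so \ref{F1}--\ref{F3} hold. The nodes adjacent to a new piece number at most two, and are adjacent to a ghost. A red cell has either been absorbed into a new piece, or has lost a node to $A_1$. In the latter case, its remaining nodes are adjacent to that ghost. The surviving marked nodes are adjacent to ghosts by Step (i). Hence \ref{G1} and \ref{G2} hold.

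\smallskip
\noindent\textbf{Step (iii): Obtaining \ref{G3}.}
Suppose that $\{a,b\}$ violates \ref{G3}. Choose edges $ab$, $a\gamma$ and $b\gamma'$ of $T$, where $\gamma$ and $\gamma'$ are ghosts. There are three possibilities.
\begin{enumerate}
\item If $\gamma\neq\gamma'$, add $a$ and $b$ to $A$, and contract the path $\gamma ab\gamma'$ to a single ghost.
\item If $\gamma=\gamma'$ and the triangle $\gamma ab$ does not separate the surface, add $a$ and $b$ to $A$, delete them from $T$, and cut along the curve traced by the triangle. This splits $\gamma$ into two ghosts and lowers the genus.
\item If $\gamma=\gamma'$ and the triangle separates the surface, cap it as in Remark~\ref{rem:cap}. Any new piece has $\partial C\subseteq\{a,b\}$, and $a$ and $b$ remain adjacent to $\gamma$.
\end{enumerate}
Each operation preserves \ref{F1}--\ref{F3}, \ref{G1} and \ref{G2}. It removes the violation at $\{a,b\}$ and creates no other, so the process ends after polynomially many steps. If $g'$ denotes the current genus, the first two operations lower $2g'+|\Gamma|$, and the third does not raise it. Thus the first two are used at most $2g+|A_1|$ times in total, and $|A|$ and $|\Gamma|$ remain bounded.

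All sets that we search for have bounded size, so the construction takes polynomial time. Let $c$ be the final bound, and choose $\theta>c+3$ as described at the start of Section~\ref{sec:frames}.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

We use the usual recursion on a set of bounded size from graph minor theory~\cite{RS91,DKMW12}. Replacing pieces with three attachments by matchgates follows~\cite{STW16,Cur14,TW24}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mathcal C$ contains every $\sB_k$, we apply Theorem~\ref{thm:hard}. If it contains every $\sS_k$, we use the fact that counting perfect matchings is \#P-complete on the minors of these graphs~\cite{TW24,CX22}.

Otherwise, $\mathcal C$ omits both $\sS_k$ and $\sB_k$ for some $k$. Take $c$ and $\theta$ from Theorem~\ref{thm:structure}. We describe a procedure that, given $G\in\mathcal C$ and $X\subseteq V(G)$ with $|X|<3\theta$, returns $\cZ(G-X')$ for all $X'\subseteq X$. The theorem is the case $X=\emptyset$.

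If $|V(G)|\leq3\theta$, use brute force. Otherwise, enlarge $X$ to have $3\theta$ elements. If $X$ is linked, compute a ghost frame by Theorem~\ref{thm:structure}. If it is not, some set $A$ with $|A|<\theta$ leaves only light components, and this is a ghost frame with $T$ empty.

For each piece $C$, let $B_C$ be the set of its neighbours in $G$. Let $G_C$ be the graph on $C\cup B_C$ whose edges are those of $G$ with an end in $C$. We remove the colour from $B_C$ and set its monomer weights to zero. Then $G_C\in\mathcal C$. The set $X_C=B_C\cup(X\cap C)$ has fewer than $3\theta$ elements, because $|B_C|<\theta$ and $C$ is light. Calling the procedure on $(G_C,X_C)$ gives the numbers
\begin{equation}
\label{eq:table}
\cZ\bigl(G_C-(B_C\setminus U)-(X'\cap C)\bigr),\qquad U\subseteq B_C,\quad X'\subseteq X.
\end{equation}
Each is the total weight contributed by $C\setminus X'$ when exactly the vertices of $U$ are matched into $C$.

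Fix $X'$. For each vertex of $A\setminus X'$, decide whether it is a monomer, is matched to a specified vertex of $A\cup N$, or is matched into a specified piece. There are polynomially many consistent choices, and we sum over them with their weights. Fix one. Call a node \emph{closed} if it lies in $X'$ or has been matched to $A$.

Group the pieces according to the set $\Omega=\partial C$. For $U\subseteq\Omega$, let $f_\Omega(U)$ be the total weight of the group when exactly the nodes of $U$ are matched into it. Since $|\Omega|\leq3$, we can compute this from \eqref{eq:table} by adding one piece at a time. The group with $\Omega=\emptyset$ contributes a scalar factor. The rest of the sum is the value of the following network.
\begin{itemize}
\item Each node carries the function ``none'' if it is closed, and ``exactly one'' otherwise.
\item Each edge $e$ of $G[N]$ is subdivided by a vertex with $f(0,0)=1$, $f(1,1)=w_e$ and $f(0,1)=f(1,0)=0$. Each red node $v$ is joined in the same way to an adjacent ghost, with weight $z_v$.
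\item A group without red vertices becomes a vertex joined to $\Omega$ and carrying $f_\Omega$. It has no monomers, so $f_\Omega$ is supported on one parity.
\item A group containing a red vertex has $|\Omega|\leq2$ by \ref{G1}. It becomes a vertex joined to $\Omega$ and to the ghost provided by \ref{G2} or \ref{G3}. Its function is $f_\Omega$ times the indicator that the sum of all its variables is even. Summing over the edge to the ghost gives back $f_\Omega$.
\end{itemize}
Every vertex is of one of the three kinds in Section~\ref{sec:ghosts}. The added vertices of degree three can be drawn in the empty triangles given by \ref{F3} and \ref{G3}, and different groups use different triangles. The other added vertices can be drawn alongside an edge of $T$ or next to a node. So the network is embedded in the surface of $T$, and Proposition~\ref{prop:network} evaluates it.

Finally, the sets $V(G_C)\setminus X_C$ are disjoint subsets of $V(G)\setminus X$. Each call that is not solved by brute force adds at least one vertex to $X$, and no vertex is added in two calls. For an input with $n$ vertices, there are thus at most $n$ such calls, each making at most $n$ further calls. All returned values are partition functions of subgraphs of the input, and so have polynomial bit length. This completes the proof.
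\end{proof}

\section{Proofs of the combinatorial lemmas}
\label{sec:lemmas}

The first proof adapts the branching argument for important separators~\cite{Mar06,CLL09}.

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Put $s=|Z|+2$ and $\Sh(S)=N\setminus K(S)$. For $Q\subseteq N$, let $r(Q)$ be the least size of a set $S$ with $|S|\leq s$ and $Q\subseteq\Sh(S)$, and let $r(Q)=\infty$ if there is none. When $r(Q)$ is finite, choose such a set $U=U(Q)$ of size $r(Q)$ with $\Sh(U)$ maximal.

We first show that if $|S|\leq s$ and $Q\subseteq\Sh(S)$, then there is a set $S'$ with
\begin{equation}
\label{eq:uncross}
|S'|\leq|S|\qquad\text{and}\qquad\Sh(S')\supseteq\Sh(S)\cup\Sh(U).
\end{equation}
Let $S'=\Nb(K(S)\cap K(U))$ and $S''=\Nb(K(S)\cup K(U))$. Both lie in $S\cup U$, so $K(S')$ and $K(S'')$ contain $K(S\cup U)$. By connectivity, $K(S')\subseteq K(S)\cap K(U)$ and $K(S'')\subseteq K(S)\cup K(U)$. In particular, $Q\subseteq\Sh(S'')$, and so $|S''|\geq|U|$. The function $|\Nb(\cdot)|$ is submodular, which gives $|S'|+|S''|\leq|S|+|U|$. This proves \eqref{eq:uncross}.

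By the minimality of $|U|$, each $u\in U$ has a neighbour $u'\in K(U)$. Put $Q_u=\Sh(U)\cup\{u'\}$. By the maximality of $\Sh(U)$, we have $r(Q_u)>r(Q)$. Define
\[
L(Q)=U\cup\bigcup_{u\in U}L(Q_u),
\]
with $L(Q)=\emptyset$ when $r(Q)=\infty$. Let $L=L(Z)$. Since $r(Z)=s-2$, we have $|L|\leq s+s^2+s^3$.

We claim that if $|S|\leq s$ and $Q\subseteq\Sh(S)$, then $\Sh(S)\subseteq\Sh(L(Q)\cup S_0)$ for some $S_0$ with $|S_0|\leq s-r(Q)$. We use downward induction on $r(Q)$. Take $S'$ as in \eqref{eq:uncross}. If $U\subseteq S'$, then $S_0=S'\setminus U$ works. Otherwise, some $u\in U$ lies in $\Sh(S')\setminus S'$. All its neighbours then lie in $\Sh(S')$, so $Q_u\subseteq\Sh(S')$. The induction hypothesis for $Q_u$ and $S'$ proves the claim.

If $r(Z\cup Y)$ is finite, the claim with $Q=Z$ gives (b). Suppose that it is infinite, and let $Z'$ be free with $Z\subseteq Z'\subseteq Z\cup Y$ and $|Z'|\leq s$. Then $K(U(Z'))$ contains some $y\in Y$. If $Z'\cup\{y\}$ were not free, \eqref{eq:uncross} would contradict the choice of $U(Z')$. So we can extend $Z$ three times within $Y$, which gives (a).
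\end{proof}

For the second proof we need one more result. A tangle of order $\tau$ in a graph designates a small side for every separation of order less than $\tau$, in such a way that no three small sides cover the graph.

\begin{thm}[Marx--Seymour--Wollan~\cite{MSW17}]
\label{thm:MSW}
For every $n$ there is $\tau$ with the following property. Suppose that a graph has a tangle of order at least $\tau$, and that a set $Z$ of $n$ vertices is not contained in the small side of any separation of order less than $n$. Then the graph has an $n\times n$ grid minor in which every branch set of the first row contains a vertex of $Z$.
\end{thm}

For a separation of $H$ of order less than a bounded $\tau$, with separator $S$, call the side avoiding $K(S)$ small. By \eqref{eq:mono}, three small sides with separators $S_1,S_2,S_3$ all avoid $K(S_1\cup S_2\cup S_3)$. So this is a tangle, and Theorem~\ref{thm:MSW} applies to our free sets.

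\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Put
\[
\ell=k(k^2+1)+g,\qquad p=658k\ell,\qquad m=2(g+7)p.
\]
Suppose that a packing has $m$ sites. We will find $\sB_k$ as a red minor of $G$.

At least half of the sites are of the same kind. If these are cells, keep $p$ of them. If they are marked nodes, consider the graph in which two of them are adjacent when their territories meet. It embeds in the surface: take the added edges of $H^*$, and replace each node lying in two or three territories by a clique on the corresponding sites. By \ref{S2}, we can keep $p$ marked nodes with disjoint territories.

Apply Theorem~\ref{thm:MSW} to the union of the $p$ triples. We obtain a $3p\times3p$ grid minor of $H$ in which each site \emph{owns} three columns, namely those whose top branch sets contain its triple. By a row or column we mean the union of its branch sets.

\smallskip
\noindent\textbf{Step (i): Separating the sites from the grid.}
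We choose $\ell$ sites and $k$ consecutive rows, called the \emph{strip}. For cells, take any $\ell$ sites and the rows $2,\dots,k+1$. For marked nodes, we arrange that the chosen territories avoid the strip, and that each avoids the columns owned by the other chosen sites.

To do so, we count the pairs consisting of a site $y$ and a row that meets its territory but does not contain $y$. Keep each row independently with probability $1/2$, and keep the sites that lie in no kept row. Each pair is kept with probability at least $1/4$. After contracting the kept rows in $H^*$, the kept pairs are the edges of a simple bipartite graph on the surface. By \ref{S2}, there are at most $8(4p+g)\leq40p$ pairs in all. Allowing the row to contain $y$ adds at most $p$ pairs. The same bound holds for columns.

Hence at least $p/2$ territories each meet at most $164$ rows and at most $164$ columns. Among these sites, draw an arc from $y$ to $y'\neq y$ if the territory of $y$ meets a column owned by $y'$. All out-degrees are at most $164$, so the underlying graph is $329$-colourable. It thus has an independent set of $\ell\leq p/658$ sites. Their territories meet at most $164\ell$ rows, including the first. Since $3p\geq(164\ell+1)k+164\ell$, some $k$ consecutive rows are not met, and these form the strip.

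For each vertex in the triple of a chosen site, take a path in its column, above the strip, from that vertex to a neighbour of the strip's top branch set in the same column. We call these paths \emph{legs}. If a leg of a marked node $y$ passes through $y$, we keep only the part after $y$. This part is non-empty, because the territory avoids the strip. So the legs of $y$ avoid $y$ and start at three of its neighbours.

We now work in the red minor of $G$ that Lemma~\ref{lem:minor} gives for the chosen sites. It contains the strip and the legs, since the edges deleted in part (b) of that lemma join different branch sets of the first row. The \emph{body} of a site is the union of its legs with its territory or its cell. The bodies are connected, contain red vertices, and are disjoint from each other and from the strip.

\smallskip
\noindent\textbf{Step (ii): Splitting the bodies.}
We claim that all but at most $g$ of the chosen sites have the following property.
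\begin{itemize}
\item[$(*)$] For each labelling $P_a,P_b,P_c$ of its legs, the body contains two disjoint connected subgraphs, one containing $P_a\cup P_b$ and the other containing $P_c$ and a red vertex.
\end{itemize}
For cells, this is \ref{C3}. For a marked node $y$, fix edges $e_a,e_b,e_c$ from $y$ to the first vertices of its legs. Consider the faces at $y$ in the sector between $e_a$ and $e_b$ that does not contain $e_c$. By \ref{C5}, their boundaries with $y$ removed form a walk in the territory from $P_a$ to $P_b$. If this walk avoids $P_c$, we take its union with $P_a\cup P_b$ as the first subgraph, and $P_c\cup\{y\}$ as the second.

Suppose instead that the walk meets $P_c$. Delete the edges at $y$ inside the sector, and draw a new vertex in the resulting region, joined to all three legs. This vertex, $y$ and the strip are each adjacent to $P_a$, $P_b$ and $P_c$, which gives a $K_{3,3}$ minor on the surface. For different sites, these minors share only the vertex obtained by contracting the strip. By \ref{S3}, this happens for at most $g$ sites, proving the claim.

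\smallskip
\noindent\textbf{Step (iii): Finding $\sB_k$.}
Contract the strip to a $k\times3p$ grid. At least $k(k^2+1)$ sites satisfy $(*)$. Let the legs of the $i$th attach to the top row of this grid in columns $a_i<c_i<b_i$. Since interval graphs are perfect, either $k$ of the intervals $[a_i,b_i]$ are pairwise disjoint, or $k^2+1$ of them contain a common column.

In the first case, number these intervals from left to right, and put $a_{k+1}=b_k+1$. Split the $i$th body by $(*)$, with $P_c$ the leg at $c_i$. We define the branch sets of the $i$th column of $\sB_k$.
\begin{itemize}
\item The first consists of the subgraph containing the two outer legs, the top-row vertex $a_i$, and the top-row vertices from $b_i$ to $a_{i+1}-1$.
\item The second consists of the subgraph containing the middle leg and a red vertex, the top-row vertex $c_i$, and the second-row vertices from $a_i$ to $a_{i+1}-1$.
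\item For $j\geq3$, the $j$th consists of the vertices of row $j$ from $a_i$ to $a_{i+1}-1$.
\end{itemize}
These sets are disjoint and connected, and they form a $k\times k$ grid whose second row is red.

In the second case, let $x$ be the common column. At least $k^2$ of the sites satisfy $a_i<x<b_i$. By the Erd\H{o}s--Szekeres theorem, we can choose $k$ of them so that $b_i$ is a monotone function of $a_i$. Contract each of their bodies into the top-row vertex $a_i$. The columns to the left of $x$ then contract to a grid with $k$ columns and a red top row. The top row to the right of $x$ contracts to a path on the vertices $b_i$, which are adjacent to these red vertices in order. Taking this path as a new first row, and discarding the last row, gives $\sB_k$.

Both cases contradict the hypothesis on $G$.
\end{proof}

\end{document}
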